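\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fb}{\overline{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}

\title{Picard numbers of abelian varieties and complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

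\begin{abstract}
We determine the Picard numbers of abelian varieties in every dimension $g$ and over every algebraically closed field. In characteristic $p$ the answer does not depend on $p$. We then give an asymptotic expansion, in the powers $g^{3/2},g^{5/4},g^{9/8},\ldots$, for the number of values that are missed in characteristic zero. For complex tori we obtain the same leading term and sharp bounds on the large Picard numbers.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be an abelian variety of dimension $g$ over an algebraically closed field $\Omega$. Its Picard number $\rho(X)$ is the rank of the N\'eron--Severi group $\NS(X)$. One has $1\leq\rho(X)\leq g^2$ in characteristic zero and $1\leq \rho(X)\leq 2g^2-g$ in general. Some of these values never occur: no complex abelian threefold has Picard number $7$ or $8$. The subject of this paper is the set
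\[
P_g(\Omega):=\{\rho(X)\ :\ X \text{ an abelian variety of dimension } g \text{ over }\Omega\}.
\]

The study of $P_g(\C)$ goes back to Scorza's work on Riemann matrices \cite{scorza}. The Picard number of a given abelian variety can be read off from its endomorphism algebra \cite{murty}, and the maximum $g^2$ characterizes, up to isogeny, the powers of elliptic curves with complex multiplication (see \cite{beauville}). Hulek and Laface \cite{hulek_laface} took up the problem of describing the whole set. They found its two highest intervals of missing values, and described its part above $(g-l)^2$ when $g$ is large with respect to $l$. They also proved that $\#P_g(\C)\sim g^2$ and that all values are attained over number fields. Laface \cite{laface} proved analogues in characteristic $p$ and discussed the dependence on $p$. To our knowledge, these are the strongest earlier results.

\medskip

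We give a complete description. Define finite sets of integers by $R_0=Q_0=\{0\}$ and
\begin{equation}\label{recursion}
R_g=\Big\{1,\frac{g(g+1)}{2}\Big\}\cup\bigcup_{k=1}^g\big(k^2+R_{g-k}\big),
\qquad
Q_g=\bigcup_{k=1}^g\big(k^2+Q_{g-k}\big).
\end{equation}

\begin{thma}
Let $\Omega$ be an algebraically closed field and let $g\geq1$.
\begin{itemize}
\item[(i)] If $\Omega$ has characteristic zero, then $P_g(\Omega)=R_g$.
\item[(ii)] If $\Omega$ has characteristic $p$ and $\Omega\neq\Fp$, then
\[
P_g(\Omega)=\bigcup_{s=0}^g\big(s(2s-1)+R_{g-s}\big).
\]
\item[(iii)] If $\Omega=\Fp$, then the formula in {\rm(ii)} holds with $Q_{g-s}$ in place of $R_{g-s}$.
\end{itemize}
\end{thma}

In particular, neither of the two answers in positive characteristic depends on the prime. The integer $s$ is the multiplicity of the supersingular elliptic curve as an isogeny factor. An abelian variety without this factor always has the Picard number of a complex abelian variety of the same dimension.

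The proof shows that each type in Albert's classification can be traded for a product of elliptic curves and at most one abelian variety with endomorphism ring $\Z$. One case permitted by the classification would give further values, and we exclude it in all characteristics with Tate's isogeny theorem.

\medskip

Call an integer of $[1,g^2]$ that does not lie in $R_g$ a \emph{gap}, and let $N(g)$ be the number of gaps. The density theorem of \cite{hulek_laface} says that $N(g)=o(g^2)$. The upper part of $R_g$ consists of translates of the sets $R_n$ with $n$ up to about $\sqrt{2g}$, and this leads to an expansion whose exponents accumulate at $1$.

\begin{thmb}
For every fixed $J\geq1$, as $g\to\infty$,
\[
N(g)=\sum_{j=1}^J c_j\,g^{1+2^{-j}}+O\big(g^{1+2^{-J-1}}\big),
\qquad
c_j=2^{2-2^{-j}}\prod_{i=1}^j\frac{1}{1+2^{-i}}.
\]
In particular $N(g)\sim\frac{4\sqrt2}{3}g^{3/2}$. The smallest gap is $g^2-2\sqrt2\,g^{3/2}+O(g^{5/4})$.
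\end{thmb}

The set $Q_g$ consists of the sums of the squares of the parts of the partitions of $g$. For this set, the analogue of the last assertion is due to Reznick \cite{reznick}. The greedy choice of a large square in \S\ref{sec_interval} is the standard tool for that problem.

\medskip

Our third result concerns arbitrary complex tori. Here neither Poincar\'e's reducibility theorem nor Albert's classification is available, and new values appear. For instance, there is a four-dimensional torus with Picard number $11\notin R_4$. We refer to \cite{elencwajg_forster,birkenhake_lange} for the two-dimensional case and for background.

\begin{thmc}
Let $X$ be a complex torus of dimension $g\geq2$.
\begin{itemize}
\item[(i)] Either $X$ is isogenous to a power of an elliptic curve with complex multiplication, or $\rho(X)\leq(g-1)^2+2$.
\item[(ii)] If $\rho(X)>5g^2/6$, then there are an integer $0\leq n<g/4$ and an elliptic curve $E$ with complex multiplication such that $X$ has a quotient isogenous to $E^{g-n}$ and
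\[
(g-n)^2\leq\rho(X)\leq(g-n)^2+n(n+1).
\]
\end{itemize}
For $1\leq n\leq g/2$, the value $(g-n)^2+n(n+1)$ is attained by a non-algebraic torus. The number of integers in $[1,g^2]$ that are not the Picard number of a $g$-dimensional torus is $\frac{4\sqrt2}{3}g^{3/2}+O(g^{5/4})$.
\end{thmc}

The proof studies the conjugates of the Hodge filtration under $\Aut(\C)$. Unlike Theorem~A, this result does not give the exact set of values. The sets of Theorem A are listed for small $g$ in Tables \ref{table0} and \ref{tablep}.

\section{Abelian varieties}

We collect the facts on endomorphisms that we need; the general reference is \cite{mumford}. Throughout the paper we write $t(k)=k(k+1)/2$.

\subsection{Endomorphism algebras and Picard numbers}

Every abelian variety $X$ over $\Omega$ is isogenous to a product $\prod A_i^{k_i}$, where the $A_i$ are simple and pairwise non-isogenous. A polarization identifies $\NS(X)\otimes\Q$ with the subspace of $\End(X)\otimes\Q$ fixed by the Rosati involution. Hence
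\begin{equation}\label{additive}
\rho(X)=\sum_i\rho(A_i^{k_i}).
\end{equation}

Let $A$ be simple of dimension $n$. Let $L$ be the center of the division algebra $D=\End(A)\otimes\Q$, and put $e=[L:\Q]$ and $d^2=[D:L]$. The field $L$ is totally real or a CM-field, and in the second case we write $e=2e_0$.

\begin{prop}[{\cite[\S21]{mumford}, \cite{murty}}]\label{albert}
In any characteristic, one of the following cases occurs.
\renewcommand*\arraystretch{1.3}
\[
\begin{array}{|c|c|c|c|}
\hline
\text{type} & D & \text{restriction} & \rho(A^k)\\
\hline
\mathrm{I} & \text{totally real field} & e\mid n & e\,t(k)\\
\hline
\mathrm{II} & \text{totally indefinite quaternion algebra} & 2e\mid n & e\,t(2k)\\
\hline
\mathrm{III} & \text{totally definite quaternion algebra} & e\mid n & e\,t(2k-1)\\
\hline
\mathrm{IV} & \text{division algebra over a CM-field} & e_0d\mid n & e_0(dk)^2\\
\hline
\end{array}
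\]
In type {\rm III} the Rosati involution is the quaternion conjugation.
\end{prop}

The last column counts hermitian $k\times k$ matrices over $D$. The symmetric elements of $D$ form a space of dimension $\eta=e,\ 3e,\ e,\ e_0d^2$ in the four cases, and $\rho(A^k)=k\eta+\binom k2[D:\Q]$.

\subsection{Totally definite quaternion multiplication}

We use the following theorem of Tate, Zarhin, Mori and Faltings (see \cite{tate,zarhin14,faltings}).

\begin{thm}\label{tate}
Let $A$ be an abelian variety over a field $\Omega_0$ that is finitely generated over its prime field, and let $\ell$ be a prime invertible in $\Omega_0$. Then $\End_{\Omega_0}(A)\otimes\Q_\ell$ is the commutant of the absolute Galois group of $\Omega_0$ in $\End(V_\ell A)$. If $\Omega_0$ is finite, then $\End_{\Omega_0}(A)\otimes\Q$ contains a commutative semisimple algebra of degree $2\dim A$.
\end{thm}

Over $\C$, the next lemma is contained in Shimura's list of exceptional cases \cite{shimura}. We include a proof that works in every characteristic.

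\begin{lem}\label{typeIII}
Let $A$ be simple of type {\rm III}. Then either $A$ is a supersingular elliptic curve, or $n\geq3e$.
\end{lem}

\begin{proof}
Choose a finitely generated field $\Omega_0$ over which $A$, its endomorphisms and a polarization are defined. Let $\mathbf G$ be the Zariski closure of the Galois group acting on $V=V_\ell A\otimes\Ql$. After a finite extension of $\Omega_0$, the group $\mathbf G$ is connected. By Theorem \ref{tate}, its commutant is $D\otimes\Ql\simeq{\rm M}_2(\Ql)^e$.

Since $V_\ell A$ is free over $L\otimes\Q_\ell$, we have
\[
V=\bigoplus_{i=1}^e\Ql^{\,2}\otimes W_i,\qquad\dim W_i=n/e,
\]
and $\mathbf G$ acts through the spaces $W_i$. The Rosati involution fixes $L$, so the summands are orthogonal for the Weil pairing. On each factor ${\rm M}_2(\Ql)$, the involution is the adjoint for an alternating form $\omega$. The Weil pairing on the $i$-th summand is therefore $\omega\otimes q_i$, with $q_i$ symmetric and non-degenerate. The group $\mathbf G$ multiplies all the forms $q_i$ by the same character $\mu$.

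Suppose that $n=2e$. Being connected, $\mathbf G$ preserves each of the two isotropic lines of $W_1$. The projection onto one of them commutes with $\mathbf G$ and does not lie in $D\otimes\Ql$, a contradiction.

Suppose that $n=e$. Then $\mathbf G$ acts on each line $W_i$ by a square root of $\mu$. The character group of a connected group is torsion-free, so $\mathbf G$ acts on $V$ by scalars. Its commutant is then ${\rm M}_{2e}(\Ql)$, which forces $e=1$. Thus $A$ is an elliptic curve with non-commutative endomorphism ring, that is, a supersingular one.
\end{proof}

\subsection{Existence results}

The following abelian varieties will suffice to realize all Picard numbers.

\begin{prop}\label{existence}
Let $\Omega$ be algebraically closed.
\begin{itemize}
\item[(i)] There are infinitely many pairwise non-isogenous elliptic curves over $\Omega$ whose endomorphism algebra is an imaginary quadratic field. In positive characteristic there is a supersingular elliptic curve, and it is unique up to isogeny.
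\item[(ii)] If $\Omega$ is not algebraic over a finite field, then for every $n\geq1$ there is an $n$-dimensional abelian variety $B_n$ over $\Omega$ with $\End(B_n)=\Z$.
\end{itemize}
\end{prop}

Part (i) is classical \cite{deuring}. For (ii) it is enough to treat the algebraic closures of $\Q$ and of $\mathbb F_p(x)$. See \cite{mori,zarhin00} for the first, and the one-parameter families of curves with Zariski dense symplectic monodromy in \cite[\S\S10.1--10.2]{katz_sarnak} for the second.

\section{Construction of an abelian variety with prescribed Picard number}

This section contains the proof of Theorem A. Unwinding \eqref{recursion}, an integer $\rho$ lies in $R_g$ if and only if it can be written as
\begin{equation}\label{normalform}
\rho=k_1^2+\cdots+k_r^2+\varepsilon,\qquad g=k_1+\cdots+k_r+n,
\end{equation}
with $r,n\geq0$ and $k_i\geq1$, where $\varepsilon=0$ if $n=0$ and $\varepsilon\in\{1,t(n)\}$ if $n\geq1$. We call $(n,\varepsilon)$ the \emph{tail} of this expression. Note that $R_g\subset[1,g^2]$ for $g\geq1$.

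\medskip
\noindent{\bf Plan of the proof:}
\begin{enumerate}
\item We show that $R_g$ contains all positive integers up to $t(g-2)+3$.
\item We deduce that $R_a+R_b\subset R_{a+b}$.
\item We deduce that $\rho(A^k)\in R_{k\dim A}$ for every simple $A$ other than the supersingular elliptic curve.
\item We realize each expression \eqref{normalform} by a product of the varieties in Proposition \ref{existence}.
\end{enumerate}

\subsection{An interval of values}\label{sec_interval}

Let $\gamma_g$ be the largest integer such that $R_g$ contains $1,2,\ldots,\gamma_g$, with $\gamma_0=0$. The sequence $\gamma_g$ is increasing, because $R_g$ contains $1$ and $1+R_{g-1}$. Table \ref{table0} is computed directly from \eqref{recursion}. Only the rows $g\leq8$ are used in the proofs.

\begin{table}[!ht]
\centering
\begin{tabular}{|c|l|c|}
\hline
$g$ & $R_g$ & $\gamma_g$\\
\hline
1 & 1 & 1\\
2 & 1--4 & 4\\
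3 & 1--6, 9 & 6\\
4 & 1--8, 10, 16 & 8\\
5 & 1--13, 15, 17, 25 & 13\\
6 & 1--21, 26, 36 & 21\\
7 & 1--22, 25--29, 37, 49 & 22\\
8 & 1--32, 34, 36--40, 50, 64 & 32\\
9 & 1--33, 35, 37--42, 45, 50--53, 65, 81 & 33\\
10 & 1--44, 46, 50--55, 58, 65--68, 82, 100 & 44\\
\hline
\end{tabular}
\caption{Characteristic zero}\label{table0}
\end{table}

\begin{lem}\label{greedy}
If $1\leq k\leq g$ and $\gamma_{g-k+1}\geq2k-1$, then $\gamma_g\geq k^2+\gamma_{g-k}$.
\end{lem}

\begin{proof}
The set $R_g$ contains $1$ and, for $1\leq j\leq k$, the integers from $j^2+1$ to $j^2+\gamma_{g-j}$. For $j<k$ we have $\gamma_{g-j}\geq\gamma_{g-k+1}\geq2j+1$, so this range reaches $(j+1)^2$.
\end{proof}

\begin{prop}\label{interval}
For all $g\geq2$ we have $\gamma_g\geq b(g)$, where
\[
b(g):=t(g-2)+3=\frac{g^2-3g+8}{2}.
\]
\end{prop}

\begin{proof}
The values $b(2),\ldots,b(8)$ are $3,4,6,9,13,18,24$, so the claim holds for $g\leq8$. For $g\geq9$ we use induction. Put $n=\lfloor g/3\rfloor+1$ and $k=g-n$. Then
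\[
n\geq4,\qquad 2n-3\leq k\leq2n-1 .
\]
We claim that $\gamma_{n+1}\geq4n-3$. For $n=4,5,6,7$ this is read off from Table \ref{table0}. For $n\geq8$ it follows from the induction hypothesis, since
\[
b(n+1)-(4n-3)=\frac{n^2-9n+12}{2}>0 .
\]
As $4n-3\geq2k-1$, Lemma \ref{greedy} applies and gives
\[
\gamma_g\geq k^2+b(n)=b(g)+\frac{k(k-2n+3)}{2}\geq b(g).\qedhere
\]
\end{proof}

\begin{cor}\label{sum}
We have $R_a+R_b\subset R_{a+b}$ for all $a,b\geq0$.
\end{cor}

\begin{proof}
Take two expressions \eqref{normalform}, with tails $(n,\varepsilon)$ and $(n',\varepsilon')$. It is enough to show that $\varepsilon+\varepsilon'\in R_{n+n'}$. If $n\leq1$, then $\varepsilon=n^2$ and this is clear from \eqref{recursion}; similarly if $n'\leq1$. If $n,n'\geq2$, then $nn'\geq2(n+n'-2)$, and so
\[
\varepsilon+\varepsilon'\leq t(n)+t(n')=t(n+n')-nn'\leq t(n+n'-2)+3 .
\]
We conclude by Proposition \ref{interval}.
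\end{proof}

\begin{cor}\label{isotypic}
Let $A$ be a simple abelian variety of dimension $n$ that is not a supersingular elliptic curve, and let $k\geq1$. Then $\rho(A^k)\in R_{nk}$. If $\Omega=\Fp$, then $\rho(A^k)\in Q_{nk}$.
\end{cor}

\begin{proof}
Put $r=e$ in types I, II, III and $r=e_0$ in type IV. Write $\rho(A^k)=r\beta$ and $nk=rh$. By Corollary \ref{sum}, it suffices to show that $\beta\in R_h$.

In types I, II and IV, put $\kappa=k$, $2k$ and $dk$ respectively. By Proposition \ref{albert}, $h$ is a multiple of $\kappa$ and $\beta\in\{t(\kappa),\kappa^2\}$. If $h=\kappa$, then $\beta\in R_h$ by definition. Otherwise $h\geq2\kappa$ and
\[
\beta\leq h^2/4\leq b(h),
\]
because $h^2-6h+16>0$. Proposition \ref{interval} then gives $\beta\in R_h$.

In type III, Lemma \ref{typeIII} gives $h\geq3k\geq2k+1$. Hence $\beta=t(2k-1)\leq t(h-2)$, and Proposition \ref{interval} applies again.

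Finally, let $\Omega=\Fp$. The last assertion of Theorem \ref{tate} gives $ed\geq2n$. This excludes types I and II by Proposition \ref{albert}, and type III by Lemma \ref{typeIII}. In type IV it forces $n=e_0d$. Thus $\rho(A^k)$ is the sum of the squares of the parts of the partition of $nk$ into $e_0$ parts equal to $dk$.
\end{proof}

\subsection{Proof of Theorem A}

Let $X$ have dimension $g$, and let $s$ be the multiplicity of the supersingular elliptic curve $S$ as an isogeny factor of $X$. In characteristic zero we put $s=0$. By Proposition \ref{albert} we have $\rho(S^s)=s(2s-1)$. Formula \eqref{additive} and Corollaries \ref{sum} and \ref{isotypic} give
\[
\rho(X)\in s(2s-1)+R_{g-s}.
\]
The inclusion $Q_a+Q_b\subset Q_{a+b}$ is obvious, so over $\Fp$ we obtain in the same way that $\rho(X)\in s(2s-1)+Q_{g-s}$.

Conversely, take $0\leq s\leq g$, with $s=0$ in characteristic zero, and take $\rho\in R_{g-s}$ written as in \eqref{normalform}. Over $\Fp$ we take $\rho\in Q_{g-s}$, so that we may assume $n=0$. Choose pairwise non-isogenous elliptic curves $E_1,\ldots,E_r$ with imaginary quadratic endomorphism algebras, and put
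\[
X=S^s\times E_1^{k_1}\times\cdots\times E_r^{k_r}\times B,
\qquad
B=\begin{cases}
0 & \text{if } n=0,\\
B_n & \text{if } \varepsilon=1,\\
B_1^{\,n} & \text{if } \varepsilon=t(n)>1.
\end{cases}
\]
We have $\rho(E_i^{k_i})=k_i^2$ and $\rho(B)=\varepsilon$, and no two of the displayed factors share a simple isogeny factor. Therefore $\dim X=g$ and $\rho(X)=s(2s-1)+\rho$. \qed

\begin{rem}
Lemma \ref{typeIII} cannot be omitted. Proposition \ref{albert} alone would permit a simple abelian surface of type III. Its fifth power would have Picard number $45$, which is not in $R_{10}$.
\end{rem}

\subsection{Application: Small dimensions in positive characteristic}

Table \ref{tablep} evaluates parts (ii) and (iii) of Theorem A for $g\leq6$. It is valid for every prime $p$.

\begin{table}[!ht]
\centering
\begin{tabular}{|c|l|l|}
\hline
$g$ & $\Omega\neq\Fp$ & $\Omega=\Fp$\\
\hline
1 & 1 & 1\\
2 & 1--4, 6 & 2, 4, 6\\
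3 & 1--7, 9, 15 & 3, 5, 7, 9, 15\\
4 & 1--10, 16, 28 & 4, 6, 8, 10, 16, 28\\
5 & 1--13, 15--19, 25, 29, 45 & 5, 7, \ldots, 19, 25, 29, 45\\
6 & 1--22, 24, 26, 29--32, 36, 46, 66 & 6, 8, \ldots, 26, 30, 32, 36, 46, 66\\
\hline
\end{tabular}
\caption{Characteristic $p$}\label{tablep}
\end{table}

\section{Distribution of the gaps}

\subsection{Large Picard numbers}

For fixed $l$ and large $g$, a decomposition of the following kind is proved in \cite{hulek_laface}. We need it for $l$ of size $\sqrt{2g}$.

\begin{prop}\label{top}
Let $l\geq1$ and $2g\geq l^2+4l+2$. Then the set of elements of $R_g$ greater than $(g-l)^2$ is the disjoint union of the sets $(g-n)^2+R_n$ for $0\leq n\leq l$.
\end{prop}

\begin{proof}
For $1\leq n\leq l$ we have $n^2<2(g-n)+1$, so $(g-n)^2+R_n$ lies strictly between $(g-n)^2$ and $(g-n+1)^2$. The sets in the statement are therefore disjoint subsets of $R_g$ lying above $(g-l)^2$. We show that there are no other elements.

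For $g\leq7$ this is seen in Table \ref{table0}, so let $g\geq8$. Then $l\leq g/4$. This is clear for $l\leq2$, and for $l\geq3$ it follows from $2g\geq8l+(l-2)^2-2\geq8l-1$. Hence
\[
(g-l)^2\geq9g^2/16\geq t(g).
\]
Let $\rho\in R_g$ be greater than $(g-l)^2$, and let $j$ be the largest $k_i$ in an expression \eqref{normalform}, with $j=0$ if $r=0$. We have
\[
t(g)<\rho\leq g\cdot\max\Big(j,\frac{g+1}{2}\Big),
\]
so $j>g/2$. Moreover $\rho\in j^2+R_{g-j}$, whence $\rho\leq j^2+(g-j)^2$. The last expression increases with $j$ for $j\geq g/2$. If $j\leq g-l-1$, we would get
\[
\rho\leq(g-l-1)^2+(l+1)^2\leq(g-l)^2
\]
by the hypothesis on $g$. Thus $g-j\leq l$, as required.
\end{proof}

\subsection{Proof of Theorem B}

We assume that $g$ is large and put $\nu=\lfloor\sqrt{2g+2}\rfloor-2$. Then $\nu=\sqrt{2g}+O(1)$, and Proposition \ref{top} applies with $l=\nu$.

\medskip
\noindent{\bf The smallest gap.}
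Let $n_0$ be the least integer with $\gamma_{n_0}\geq2g$. By Proposition \ref{interval}, $n_0=O(\sqrt g)$. Lemma \ref{greedy} with $k=g-n_0+1$ gives $\gamma_g\geq(g-n_0)^2$, and so
\begin{equation}\label{rough}
\gamma_g=g^2-O(g^{3/2}).
\end{equation}
Applying \eqref{rough} to integers close to $\sqrt{2g}$, we find $n_0\leq\sqrt{2g}+O(g^{1/4})$. Therefore
\[
\gamma_g\geq(g-n_0)^2\geq g^2-2\sqrt2\,g^{3/2}-O(g^{5/4}).
\]
On the other hand, the integer $(g-\nu+1)^2=g^2-2\sqrt2\,g^{3/2}+O(g)$ lies in none of the sets of Proposition \ref{top}, so it is a gap. This proves the assertion on the smallest gap $\gamma_g+1$.

\medskip
\noindent{\bf The gaps up to $(g-\nu)^2$.}
Let $\nu<n<g$. Since $R_g$ contains $(g-n)^2+R_n$, the number of gaps $\rho$ with $(g-n)^2<\rho\leq(g-n+1)^2$ is at most $\max(0,2g-\gamma_n)$. This bound is zero for $n\geq n_0$. There remain $O(g^{1/4})$ values of $n$, and for each of them \eqref{rough} gives
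\[
2g-\gamma_n\leq2g-\gamma_\nu=O(g^{3/4}).
\]
So there are $O(g)$ gaps up to $(g-\nu)^2$.

\medskip
\noindent{\bf The gaps above $(g-\nu)^2$.}
By Proposition \ref{top}, their number is exactly
\[
g^2-(g-\nu)^2-1-\sum_{n=1}^\nu\big(n^2-N(n)\big).
\]
Since $2g\nu-\nu^3/3=\frac23(2g)^{3/2}+O(g)$, we obtain
\begin{equation}\label{functional}
N(g)=c_1g^{3/2}+\sum_{n=1}^\nu N(n)+O(g),\qquad c_1=\frac{4\sqrt2}{3}.
\end{equation}

\medskip
\noindent{\bf The expansion.}
Put $a_j=1+2^{-j}$, so that $a_j+1=2a_{j+1}$. For $j\geq1$ we have
\[
\sum_{n=1}^\nu n^{a_j}=\frac{(2g)^{a_{j+1}}}{2a_{j+1}}+O(g),
\qquad
c_{j+1}=\frac{2^{a_{j+1}}}{2a_{j+1}}\,c_j .
\]
For $J=0$ the expansion reads $N(g)=O(g^{3/2})$, which holds by \eqref{rough}. Substituting the expansion of order $J$ into the right-hand side of \eqref{functional} gives the expansion of order $J+1$. \qed

\section{Complex tori}

\subsection{Conjugates of the Hodge filtration}

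Let $X=\C^g/\Lambda$ be a complex torus. Put $V=\Lambda\otimes\Q$, and let $F$ be the kernel of the natural map $V_\C\to\C^g$, so that $V_\C=F\oplus\Fb$. By the Riemann relations, $\NS(X)\otimes\Q$ is the space of rational alternating forms on $V$ that vanish on $F\times F$.

The group $\Gamma=\Aut(\C)$ acts on $V_\C$. We call the subspaces $\sigma F$, for $\sigma\in\Gamma$, the \emph{conjugates} of $F$. Let $\mathcal N$ be the space of complex alternating forms on $V_\C$ that vanish on every conjugate. It is stable under $\Gamma$, hence spanned by rational forms. Thus $\mathcal N=\NS(X)\otimes\C$.

An element of $\mathcal N$ is determined by its restriction $h$ to $F\times\Fb$. Its vanishing on a conjugate $G$ means that
\begin{equation}\label{symmetric}
h(f,u')=h(f',u)\qquad\text{whenever } f+u,\ f'+u'\in G,
\end{equation}
where $f,f'\in F$ and $u,u'\in\Fb$.

Let $\Sigma_G$ be the image of $\bigwedge^2G$ in $F\otimes\Fb=\bigwedge^2V_\C/(\bigwedge^2F\oplus\bigwedge^2\Fb)$, and let $\Sigma$ be the sum of all the $\Sigma_G$. Then $\mathcal N$ is the annihilator of $\Sigma$, so
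\[
\Delta:=g^2-\rho(X)=\dim\Sigma .
\]

\begin{lem}\label{oneconjugate}
Let $G$ be a conjugate, and put $p=\dim(G\cap F)$ and $q=\dim(G\cap\Fb)$. Then
\[
\dim\Sigma_G=\binom g2-\binom p2-\binom q2 .
\]
\end{lem}

\begin{proof}
Choose bases $(x_i)$ of $G\cap F$ and $(y_j)$ of $G\cap\Fb$, and complete them to a basis of $G$ by vectors $f_k+u_k$. The vectors $x_i,f_k$ are independent in $F$, and the vectors $y_j,u_k$ are independent in $\Fb$. The products $x_i\wedge x_{i'}$ and $y_j\wedge y_{j'}$ map to zero. The other basis vectors of $\bigwedge^2G$ map, up to sign, to the independent tensors $x_i\otimes y_j$, $x_i\otimes u_k$, $f_k\otimes y_j$ and $f_k\otimes u_{k'}-f_{k'}\otimes u_k$ with $k<k'$.
\end{proof}

\begin{lem}\label{two}
If $F$ and $\Fb$ are the only conjugates, then $X$ is isogenous to $E^g$ for an elliptic curve $E$ with complex multiplication.
\end{lem}

\begin{proof}
The stabilizer of $F$ has index two in $\Gamma$. Its fixed field $K$ contains the ratios of the Pl\"ucker coordinates of $F$, which are not all real, so $K$ is imaginary quadratic. Let $x\in K$ act by $\overline x$ on $F$ and by $x$ on $\Fb$. This action commutes with $\Gamma$, so it preserves $V$. It induces scalar multiplication on $\C^g=V_\C/F$. Each $K$-line of $V$ therefore spans an elliptic curve in $X$ with multiplication by $K$, and a $K$-basis of $V$ gives the isogeny.
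\end{proof}

\subsection{Tori with large Picard number}

In this subsection we assume that $g\geq2$ and $\Delta<g^2/6$. The formula $\delta(G,G')=g-\dim(G\cap G')$ defines a $\Gamma$-invariant metric on the set of conjugates. Put $r=2\Delta/g$, so that $3r<g$.

\begin{lem}\label{clusters}
The set $\Gamma^+=\{\sigma\in\Gamma:\delta(\sigma F,F)\leq r\}$ is a subgroup of index two that does not contain complex conjugation.
\end{lem}

\begin{proof}
Let $G$ be a conjugate and let $m=\max(p,q)$, in the notation of Lemma \ref{oneconjugate}. If $m=0$, then $\Delta\geq\binom g2\geq g^2/6$, which is excluded. So $m\geq1$, and $p+q\leq g$ gives
\[
\Delta\geq\binom g2-\frac{g(m-1)}{2}=\frac{g(g-m)}{2}.
\]
Thus $G$ is within distance $r$ of $F$ or of $\Fb$. It is close to only one of them, because $\delta(F,\Fb)=g>2r$.

The conjugates $\sigma F$ and $\sigma\Fb$ are also at distance $g$. Hence there is a permutation $\pi_\sigma$ of $\{F,\Fb\}$ with $\delta(\sigma F',\pi_\sigma F')\leq r$ for both $F'\in\{F,\Fb\}$. The triangle inequality gives
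\[
\delta(\pi_{\sigma\tau}F,\pi_\sigma\pi_\tau F)\leq3r<g .
\]
So $\sigma\mapsto\pi_\sigma$ is a homomorphism. Its kernel is $\Gamma^+$, and it is non-trivial on complex conjugation.
\end{proof}

Let $W=\sum_{\sigma\in\Gamma^+}\sigma F$. Write $W=F\oplus U$ with $U\subset\Fb$, and put $n=\dim U$. The space $U$ is the sum of the projections to $\Fb$ of the subspaces $\sigma F$ with $\sigma\in\Gamma^+$.

\begin{lem}\label{quotient}
We have $n<g/4$, and $X$ has a quotient isogenous to $E^{g-n}$, where $E$ is an elliptic curve with complex multiplication. For $\sigma\in\Gamma^+$, the projection of $\sigma F$ to $F/\overline U$ is surjective.
\end{lem}

\begin{proof}
Choose a basis of $U$ such that each of its vectors $u$ lies in the projection of some $G=\sigma F$ with $\sigma\in\Gamma^+$. By \eqref{symmetric}, for every $h\in\mathcal N$ the linear form $h(\cdot,u)$ vanishes on $F\cap G$, which has dimension at least $g-r$. The conditions for different basis vectors are independent. So $n(g-r)\leq\Delta$, which gives $n<g/4$.

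The group $\Gamma$ permutes $W$ and $\overline W$. Hence $W\cap\overline W=\overline U\oplus U$ is defined over $\Q$, and it corresponds to an $n$-dimensional subtorus of $X$. Let $Y$ be the quotient of $X$ by this subtorus. The subspace that plays the role of $F$ for $Y$ is $W/(W\cap\overline W)\simeq F/\overline U$. It is stable under $\Gamma^+$, which proves the last assertion. It has only two conjugates, so Lemma \ref{two} applies to $Y$.
\end{proof}

\begin{prop}\label{bound}
We have $(g-n)^2\leq\rho(X)\leq(g-n)^2+n(n+1)$.
\end{prop}

\begin{proof}
The lower bound follows by pulling back classes from the quotient of Lemma \ref{quotient}.

Let $\mathcal A$ be the space of restrictions of elements of $\mathcal N$ to $F\times U$, and let $\mathcal A_0\subset\mathcal A$ consist of those that vanish on $\overline U\times U$. Consider the elements of $\mathcal N$ that vanish on $F\times U$. Their restrictions to $\overline U\times\Fb$ vanish on $\overline U\times U$. Since $\mathcal N$ is stable under complex conjugation, these restrictions span a space of dimension at most $\dim\mathcal A_0$. The elements that also vanish on $\overline U\times\Fb$ are forms on $F/\overline U\times\Fb/U$. Hence
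\[
\rho(X)\leq\dim\mathcal A+\dim\mathcal A_0+(g-n)^2 .
\]

Choose conjugates $G_1,\ldots,G_s$ of $F$ under $\Gamma^+$ whose projections to $\Fb$ span $U$. Let $U_i$ be the sum of the first $i$ projections, with $U_0=0$. We filter $\mathcal A$ and $\mathcal A_0$ by the condition of vanishing on $F\times U_i$. The $i$-th graded pieces $\mathcal A^i$ and $\mathcal A^i_0$ are spaces of bilinear forms on $F\times U_i/U_{i-1}$.

Fix $i$, and write $G=G_i$, $w=\dim U_{i-1}$ and $k=\dim U_i/U_{i-1}$. Let $c$ be the dimension of the image of $G\cap\Fb$ in $U_i/U_{i-1}$. The projection $P$ of $G$ to $F$ has codimension $\dim(G\cap\Fb)\leq w+c$.

For $h\in\mathcal A^i$, the bilinear form
\[
(f+u,\ f'+u')\longmapsto h(f,u')
\]
on $G$ is symmetric by \eqref{symmetric}. Its kernel contains $G\cap\Fb$ and the kernel of the surjection $G\to U_i/U_{i-1}$. It is therefore a symmetric form on a fixed quotient of $G$ of dimension $k-c$. This form determines the restriction of $h$ to $P\times U_i/U_{i-1}$, so
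\[
\dim\mathcal A^i\leq t(k-c)+(w+c)k .
\]
By Lemma \ref{quotient} we have $P+\overline U=F$. An element of $\mathcal A_0^i$ is thus determined by the symmetric form alone, and $\dim\mathcal A_0^i\leq t(k-c)$. Adding the two bounds,
\[
\dim\mathcal A^i+\dim\mathcal A_0^i\leq k(k+1)+wk\leq(w+k)(w+k+1)-w(w+1).
\]
The sum over $i$ telescopes to $n(n+1)$.
\end{proof}

\subsection{Proof of Theorem C}

Part (ii) is given by Lemma \ref{quotient} and Proposition \ref{bound}. We now drop the assumption on $\Delta$ and begin with the sharpness of the upper bounds.

\begin{ex}\label{sharp}
Let $1\leq n\leq g/2$. Write $\Q^g=V_1\oplus V_2\oplus V_3$, with summands of dimensions $n$, $g-2n$ and $n$. Let $M$ be a rational matrix that vanishes on $V_1\oplus V_2$ and maps $V_3$ isomorphically onto $V_1$. For a real transcendental number $\tau$, put
\[
Z=iI+\tau M,\qquad X=\C^g/(\Z^g+Z\Z^g).
\]
A rational alternating matrix $\left(\begin{smallmatrix}A&B\\-B^{\mathsf T}&C\end{smallmatrix}\right)$ defines an element of $\NS(X)\otimes\Q$ if and only if
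\[
Z^{\mathsf T}AZ-Z^{\mathsf T}B+B^{\mathsf T}Z+C=0 .
\]
We expand in powers of $\tau$ and separate real and imaginary parts. The constant term gives $C=A$ and $B=B^{\mathsf T}$. The linear term says that $AM$ and $BM$ are symmetric. The quadratic term $M^{\mathsf T}AM=-AM^2$ then vanishes.

For each of the forms $A$ and $B$, the condition means that the form vanishes on $(V_1\oplus V_2)\times V_1$, and that its restriction to $V_3\times V_1$ is symmetric when $V_1$ is identified with $V_3$ by $M$. There is no condition on $V_2\oplus V_3$. Hence
\[
\rho(X)=\binom{g-n}{2}+t(n)+t(g-n)+t(n)=(g-n)^2+n(n+1).
\]
Every class vanishes on the subtorus with tangent space $V_1\otimes\C$, so $X$ is not algebraic.
\end{ex}

\noindent{\bf Proof of part (i).}
Suppose that $\rho(X)>(g-1)^2+2$, that is, $\Delta\leq2g-4$. By Lemma \ref{two}, it suffices to exclude a conjugate $G\notin\{F,\Fb\}$. Let $p,q$ be as in Lemma \ref{oneconjugate}.

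Suppose first that $p=g-1$. Put $P=G\cap F$, and let $u\neq0$ lie in the projection of $G$ to $\Fb$. Then $\Sigma_G$ contains $P\otimes u$ and $\Sigma_{\overline G}$ contains $\overline u\otimes\overline P$. These two spaces have dimension $g-1$ and meet in at most a line, so $\Delta\geq2g-3$, a contradiction. The case $q=g-1$ is symmetric.

Hence $p,q\leq g-2$ and $p+q\leq g$. By convexity,
\[
\binom p2+\binom q2\leq\binom{g-2}{2}
\]
unless $g\geq4$ and $\{p,q\}=\{g-2,2\}$. This inequality would give $\Delta\geq2g-3$ by Lemma \ref{oneconjugate}, so we are in the exceptional case. Then $G=(G\cap F)\oplus(G\cap\Fb)$, and the space $\Sigma_G=(G\cap F)\otimes(G\cap\Fb)$ has dimension $2g-4$. It must be equal to $\Sigma$.

A non-zero tensor product of subspaces determines its factors, so $G$ is the only conjugate besides $F$ and $\Fb$. It meets both of them non-trivially. This is impossible, because $G=\sigma F$ meets the conjugate $\sigma\Fb$ only in zero.

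\medskip
\noindent{\bf The number of missing values.}
Abelian varieties are complex tori, so Theorem B gives the upper bound $\frac{4\sqrt2}{3}g^{3/2}+O(g^{5/4})$.

For the lower bound, let $g$ be large. The function $\varphi(n)=(g-n)^2+n(n+1)$ is decreasing for $0\leq n\leq g/4$, and it exceeds $5g^2/6$ for $n\leq\sqrt{2g}$. By part (ii), for $1\leq n\leq\sqrt{2g}$ no torus has a Picard number $\rho$ with $\varphi(n)<\rho<(g-n+1)^2$. These ranges are disjoint, and they contain at least
\[
\sum_{1\leq n\leq\sqrt{2g}}\big(2(g-n)-n(n+1)\big)=\frac{4\sqrt2}{3}\,g^{3/2}+O(g)
\]
integers. This completes the proof. \qed

\end{document}
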